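\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{itheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wZ}{\widehat{\mathbb{Z}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Op}{\mathbf{OP}}
\newcommand{\CK}{\operatorname{CK}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Operations in connective $K$-theory]
{Operations in connective $K$-theory and integer-valued polynomials}
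\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Merkurjev and Vishik which describe the additive operations in algebraic connective $K$-theory over $\wZ$ and over $\Z$. An operation is read as a sequence of symmetric forms on the integer-valued polynomials vanishing at zero. Modulo any positive integer these polynomials form a ring with local units, and inserting a local unit reduces the sequence to a single linear form. This settles the case of finite coefficients, from which the profinite and the integral cases follow. We also deduce that stable multiplicative operations topologically generate the stable additive ones over $\wZ$.
\end{abstract}

\maketitle

\section{Introduction}

We work with smooth quasi-projective varieties over a field $k$ of characteristic zero. The \emph{connective $K$-theory} $\CK^*$ is the oriented cohomology theory obtained from algebraic cobordism \cite{LM} by specializing to the formal group law $y+z-tyz$ over $\Z[t]$, where $t$ has degree $-1$ (see \cite{Cai} and \cite{DL}). For a commutative ring $R$ put $\CK^*_R=\CK^*\otimes R$. Let $\Op^{n,m}_R$ be the module of \emph{operations} $\CK^n_R\to\CK^m_R$, that is, of $R$-linear maps commuting with pull-backs. The subscript is dropped when $R=\Z$.

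The basic examples are the Adams operations $\Psi_a$, $a\in\Z$. For $n\geq 1$ the assignment $(1-x)^a-1\mapsto\Psi_a$ extends by linearity and continuity to a map
\[
\Ad'_n:xR[[x]]\to\Op^{n,n}_R.
\]
The purpose of this article is to give a simple proof of the main results of Merkurjev and Vishik \cite{MV}. The first of them concerns the ring $\wZ=\lim\Z/N\Z$.

\begin{itheorem}
For every $n\geq 1$ the map $\Ad'_n:x\wZ[[x]]\to\Op^{n,n}_{\wZ}$ is bijective. Thus the Adams operations topologically generate $\Op^{n,n}_{\wZ}$.
\end{itheorem}

The second one measures the failure of this statement over $\Z$.

\begin{itheorem}
For every $n\geq 1$, extension of scalars embeds $\Op^{n,n}$ into $\Op^{n,n}_{\wZ}$, and one has an exact sequence
\[
0\to x\Z[[x]]\xrightarrow{\Ad'_n}\Op^{n,n}\to(\wZ/\Z)^{n-1}\to 0.
\]
\end{itheorem}

The third one is about operations compatible with suspension.

\begin{itheorem}
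The $\wZ$-linear combinations of stable multiplicative operations on $\CK^*_{\wZ}$ are dense among the homogeneous stable additive operations of degree $0$.
\end{itheorem}

We also recover the description of $\Op^{n,m}_R$ given in \cite{MV} for all $n$, $m$ and all torsion-free rings $R$. The first theorem is proved for $\Z/N\Z$ as well, a case outside the setting of that paper.

Our geometric input is the same as in \cite{MV}. By a general theorem of Vishik \cite[Theorem 6.2]{V}, an element of $\Op^{n,n}_R$ is a sequence of symmetric power series $G_l(x_1,\ldots,x_l)$, $l\geq n$, divisible by $x_1\cdots x_l$ and such that
\begin{equation}\label{relation}
G_{l+1}(y,z,\bar x)=G_l(y,\bar x)+G_l(z,\bar x)-G_l(y+z-yz,\bar x).
\end{equation}
The problem is to solve these equations. In \cite[\S\S 2--3]{MV} the series $G_n$ is first integrated over $R\otimes\Q$ to a series in one variable. The denominators of the latter are controlled by congruences for binomial coefficients and an induction on the number of variables. A further inductive construction produces the integral operations.

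We avoid denominators altogether. If one could put $z=1$ in \eqref{relation}, one would get $G_l(y,\bar x)=G_{l+1}(y,1,\bar x)$, and this formula would continue the sequence down to $l=1$. The substitution is meaningless over $\Z$, but it can be performed modulo any integer $N$. To do this we regard power series as forms on integer-valued polynomials. The substitution then becomes the insertion of a local unit, whose existence comes from the identity $s\binom{s-1}{d-1}=d\binom{s}{d}$. The first theorem follows by passing to the limit over $N$, and the second by reducing from $\wZ$ to the $\Q$-vector space $\wZ/\Z$.

The duality between power series and integer-valued polynomials is classical; see \cite[Appendix C]{Dr} for its interpretation as Cartier duality. It describes the additive operations in periodic $K$-theory, both in topology (see \cite[\S 4]{SW} and the references there) and in algebraic geometry \cite[\S 4.7]{MV}. Symmetric cocycles in several variables are treated as maps on symmetric powers of the augmentation ideal of a group ring by Ando, Hopkins and Strickland \cite{AHS}, and Definition \ref{defM} is in the same spirit. The manipulation with local units is the one used in the standard proof that $J\otimes_JJ\simeq J$ for a ring $J$ with local units. Our contribution is to combine these ideas so as to solve \eqref{relation}. No result of \cite{MV} is used in the proofs; two steps borrowed from there in Section \ref{stable} are indicated and proved in full.

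Section \ref{forms} contains the lemma on local units and the integration of symmetric forms. Section \ref{groups} treats forms with values in $\wZ$ and $\Z$. In Section \ref{operations} we identify operations with forms and obtain the first two theorems. The third one is proved in Section \ref{stable}.

\section{Symmetric forms}\label{forms}

\subsection{Integer-valued polynomials}
Let $\Int\subset\Q[s]$ be the ring of polynomials $f$ with $f(\Z)\subset\Z$, and let $I\subset\Int$ be the ideal of those with $f(0)=0$. Set $e_i=(-1)^i\binom{s}{i}$. Newton's interpolation formula reads
\begin{equation}\label{newton}
f=\sum_{i=0}^{\deg f}\Big(\sum_{a=0}^{i}(-1)^a\binom{i}{a}f(a)\Big)e_i.
\end{equation}
Hence $e_1,e_2,\ldots$ is a $\Z$-basis of $I$, and $I\otimes\Q=s\Q[s]$.

Fix an integer $N\geq 1$. We call $u\in I$ a \emph{local unit modulo $N$} for $f\in I$ if $uf-f\in NI$.

\begin{lemma}\label{unit}
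Any finitely many elements of $I$ have a common local unit modulo $N$.
\end{lemma}

\begin{proof}
Choose $d\geq 1$ such that each of the given elements $f$ has the form $f=\frac{N}{d}\,sg$ with $g\in\Z[s]$. The polynomial $w=(-1)^{d-1}\binom{s-1}{d-1}\in\Int$ satisfies $w(0)=1$ and $sw=-de_d$. Thus $u=1-w$ lies in $I$, and $uf-f=-wf=Ne_dg\in NI$.
\end{proof}

\subsection{Integration of symmetric forms}
Let $V$ be an abelian group and $n\geq 1$.

\begin{definition}\label{defM}
The group $\cM^n(V)$ consists of the sequences $\mu=(\mu_l)_{l\geq n}$ of symmetric multi-additive maps $\mu_l:I^{\times l}\to V$ such that
\begin{equation}\label{product}
\mu_{l+1}(f,g,\bar h)=\mu_l(fg,\bar h)
\end{equation}
for all $l\geq n$, all $f,g\in I$ and all $\bar h\in I^{\times(l-1)}$.
\end{definition}

Note that $\mu$ is determined by its first term $\mu_n$. Define
\[
D_n:\Hom(I,V)\to\cM^n(V),\qquad (D_n\nu)_l(f_1,\ldots,f_l)=\nu(f_1\cdots f_l).
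\]
Clearly, $D_1$ is bijective. The next proposition is the main step of the proof.

\begin{proposition}\label{finite}
If $NV=0$ for some $N\geq 1$, then $D_n$ is bijective for every $n\geq 1$.
\end{proposition}

\begin{proof}
It is enough to show that the map $\cM^n(V)\to\cM^{n+1}(V)$ omitting $\mu_n$ is bijective. Let $(\mu_l)_{l\geq n+1}$ be given. The values of these forms depend on the arguments only modulo $NI$. By \eqref{product}, the only possible choice for $\mu_n$ is
\[
\mu_n(f_1,\ldots,f_n)=\mu_{n+1}(u,f_1,\ldots,f_n),
\]
where $u$ is a common local unit modulo $N$ for $f_1,\ldots,f_n$. We take this as a definition. If $u'$ is another common local unit, then
\[
\mu_{n+1}(u,f_1,\ldots,f_n)=\mu_{n+1}(u,u'f_1,\ldots,f_n)=\mu_{n+2}(u,u',f_1,\ldots,f_n).
\]
The last expression is symmetric in $u$ and $u'$, so $\mu_n$ is well defined. It is symmetric and multi-additive, because one $u$ serves for any finite set of arguments. Finally, if $u$ is a local unit for $f$, $g$ and the entries of $\bar h$, then
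\begin{align*}
\mu_n(fg,\bar h)&=\mu_{n+1}(u,fg,\bar h)=\mu_{n+2}(u,f,g,\bar h)\\
&=\mu_{n+1}(uf,g,\bar h)=\mu_{n+1}(f,g,\bar h).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{rational}
If $V$ is a $\Q$-vector space, then $D_n$ is surjective, and $D_n\nu=0$ if and only if $\nu(s^j)=0$ for all $j\geq n$.
\end{proposition}

\begin{proof}
All the forms extend uniquely to $\Q$-multilinear forms on $s\Q[s]$, and so are determined by their values on monomials. This gives the kernel. Let $\mu\in\cM^n(V)$ with $n\geq 2$. For $i,j\geq 1$ we have
\[
\mu_n(s^{i+1},s^j,\bar h)=\mu_{n+1}(s,s^i,s^j,\bar h)=\mu_n(s^i,s^{j+1},\bar h).
\]
By symmetry, $\mu_n(s^{i_1},\ldots,s^{i_n})$ depends only on $i_1+\cdots+i_n$. Let $\nu(s^{i_1+\cdots+i_n})$ be this value, and put $\nu(s^j)=0$ for $0<j<n$. Then $D_n\nu=\mu$.
\end{proof}

\section{The groups $\cM^{n,m}$}\label{groups}

For an integer $m$, let $\cM^{n,m}(V)\subset\cM^n(V)$ be the subgroup defined by the conditions
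\[
\mu_n(e_{i_1},\ldots,e_{i_n})=0\quad\text{for}\quad i_1+\cdots+i_n<m.
\]
It is the whole of $\cM^n(V)$ if $m\leq n$. For every $i\geq 1$ the polynomials $e_1,\ldots,e_i$ and $s,\ldots,s^i$ span the same $\Q$-space. Therefore, if $V$ is torsion free,
\begin{equation}\label{order}
D_n\nu\in\cM^{n,m}(V)\quad\Longleftrightarrow\quad\nu(s^j)=0\ \text{ for }\ n\leq j<m.
\end{equation}

\subsection{Forms with values in $\wZ$}

\begin{theorem}\label{profinite}
The map $D_n:\Hom(I,\wZ)\to\cM^n(\wZ)$ is bijective for every $n\geq 1$.
\end{theorem}

\begin{proof}
The functors $\Hom(I,-)$ and $\cM^n$ commute with inverse limits. Apply Proposition \ref{finite} to the groups $\Z/N\Z$.
\end{proof}

\subsection{Forms with values in $\Z$}
By Theorem \ref{profinite} we may regard $\cM^{n,m}(\Z)\subset\cM^n(\wZ)$ as a subgroup of $\Hom(I,\wZ)$. Define
\[
\rho:\cM^{n,m}(\Z)\to(\wZ/\Z)^{n-1},\qquad \rho(\nu)=\big(\nu(s),\ldots,\nu(s^{n-1})\big)\bmod\Z.
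\]

\begin{theorem}\label{integral}
Let $m\geq n\geq 1$. The map $\rho$ is surjective. Its kernel consists of all $\nu\in\Hom(I,\Z)$ with $\nu(s^j)=0$ for $n\leq j<m$. In particular, for $m=n$ the kernel is $\Hom(I,\Z)$.
\end{theorem}

\begin{proof}
The group $\wZ/\Z$ is a $\Q$-vector space, since $\wZ$ is torsion free and $\Z/N\Z=\wZ/N\wZ$ for all $N$. For $\nu\in\Hom(I,\wZ)$ let $\bar\nu:I\to\wZ/\Z$ be its reduction. The forms $D_n\nu$ take values in $\Z$ exactly when $D_n\bar\nu=0$. So by Proposition \ref{rational} and \eqref{order}, $\nu$ belongs to $\cM^{n,m}(\Z)$ if and only if
\[
\bar\nu(s^j)=0\ \text{ for }\ j\geq n\qquad\text{and}\qquad\nu(s^j)=0\ \text{ for }\ n\leq j<m.
\]
Such a $\nu$ is killed by $\rho$ if and only if $\bar\nu(s^j)=0$ for all $j\geq 1$, that is, $\bar\nu=0$. This gives the kernel.

Now prescribe $\bar\nu(s),\ldots,\bar\nu(s^{n-1})$ arbitrarily, put $\bar\nu(s^j)=0$ for $j\geq n$, and extend $\Q$-linearly. If $m=n$, any lift of $\bar\nu$ to $\nu:I\to\wZ$ is a preimage under $\rho$, and a lift exists because $I$ is free. In general we need a lift that vanishes on $P=I\cap\sum_{n\leq j<m}\Q s^j$. It exists because $\bar\nu(P)=0$ and $I/P$ is free: it is the direct sum of the finitely generated torsion-free group $(\Z e_1+\cdots+\Z e_{m-1})/P$ and the free group on $e_m,e_{m+1},\ldots$.
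\end{proof}

\section{Operations}\label{operations}

We use the notion of an oriented cohomology theory from \cite[Definition 2.1]{V}. A theory is \emph{free} if it is obtained from algebraic cobordism by a change of coefficients. The theories $\CK^*_R$ are free, $\CK^*_R(k)=R[t]$, and $\CK^m_R(X)=0$ for $m>\dim X$.

Write $x_1,\ldots,x_l$ for the first Chern classes, in the theory at hand, of the bundles $\mathcal O(1)$ coming from the factors of $(\PP^\infty)^l$. Then $B^m((\PP^\infty)^l)$ is the group $B^*(k)[[x_1,\ldots,x_l]]_{(m)}$ of homogeneous power series of degree $m$, where $\deg x_i=1$.

\begin{theorem}[{\cite[Theorem 6.2]{V}}]\label{vishik}
Let $A^*$ be a free theory with formal group law $\sum a_{i,j}y^iz^j$, and let $B^*$ be an oriented cohomology theory with formal group law $F_B$. The rule $G_l(\alpha)=G(\alpha x_1\cdots x_l)$ is a bijection between additive operations $G:A^n\to B^m$ and families of homomorphisms
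\[
G_l:A^{n-l}(k)\to B^*(k)[[x_1,\ldots,x_l]]_{(m)},\qquad l\geq 0,
\]
such that every $G_l(\alpha)$ is symmetric and divisible by $x_1\cdots x_l$, and for $l\geq 1$
\[
G_l(\alpha)(F_B(y,z),\bar x)=\sum_{i,j}G_{l+i+j-1}(\alpha a_{i,j})(y^{\times i},z^{\times j},\bar x).
\]
Here $\bar x=(x_2,\ldots,x_l)$, and $y^{\times i}$ stands for $y$ repeated $i$ times.
\end{theorem}

\subsection{Operations as symmetric forms}
Put $\lg_r(x)=\frac{1}{r!}\log(1-x)^r$ and
\[
E(x)=(1-x)^s-1=\sum_{i\geq 1}e_ix^i=\sum_{r\geq 1}s^r\lg_r(x).
\]
Since $1-(y+z-yz)=(1-y)(1-z)$, we have
\begin{equation}\label{exp}
E(y+z-yz)=E(y)+E(z)+E(y)E(z).
\end{equation}
Forms on $I$ are applied to power series over $I$ coefficientwise.

\begin{proposition}\label{dictionary}
For every commutative ring $R$, every $n\geq 1$ and every $m$, there is an isomorphism $\Op^{n,m}_R\simeq\cM^{n,m}(R)$, natural in $R$, under which
\begin{equation}\label{dict}
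G(t^{l-n}x_1\cdots x_l)\big|_{t=1}=(-1)^l\mu_l\big(E(x_1),\ldots,E(x_l)\big),\qquad l\geq n.
\end{equation}
\end{proposition}

\begin{proof}
An element of $\Op^{n,m}_R$ is the same as an additive operation $\CK^n\to\CK^m_R$, so Theorem \ref{vishik} applies. The group $\CK^{n-l}(k)$ is zero for $l<n$ and is $\Z t^{l-n}$ for $l\geq n$. Setting $t=1$ identifies $R[t][[x_1,\ldots,x_l]]_{(m)}$ with the series over $R$ having no terms of degree less than $m$. Write $G_l$ for the left side of \eqref{dict}. The last condition of Theorem \ref{vishik} becomes \eqref{relation}. In view of this relation, the absence of terms of degree less than $m$ need only be required of $G_n$.

As the $e_i$ form a basis of $I$, formula \eqref{dict} is a bijection between the symmetric series $G_l$ divisible by $x_1\cdots x_l$ and the symmetric multi-additive forms $\mu_l$. By \eqref{exp}, it turns \eqref{relation} into
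\[
\mu_{l+1}\big(E(y),E(z),E(x_2),\ldots\big)=\mu_l\big(E(y)E(z),E(x_2),\ldots\big).
\]
Comparing coefficients, we see that this is \eqref{product}. The condition on the degrees in $G_n$ is the one defining $\cM^{n,m}(R)$.
\end{proof}

For $m\geq n$ the inclusion $\cM^{n,m}(R)\subset\cM^n(R)$ corresponds to composition with $t^{m-n}:\CK^m_R\to\CK^n_R$. Hence an operation on $\CK^n_R$ that lies in $\cM^{n,m}(R)$ vanishes on varieties of dimension less than $m$.

\subsection{Adams operations}
We identify $\Hom(I,R)$ with $xR[[x]]$ by
\[
\nu\longmapsto H=\nu(E(x))=\sum_{i\geq 1}\nu(e_i)x^i.
\]
Then $D_n$ becomes a map $xR[[x]]\to\Op^{n,n}_R$. We check that it is $\Ad'_n$.

The series $(1-x)^a-1$ corresponds to the evaluation $f\mapsto f(a)$, so the associated operation has $G_l=\prod_i(1-(1-x_i)^a)$. This is the Adams operation $\Psi_a$, which is multiplicative, fixes $t$, and sends $c_1(L)$ to $c_1(L^{\otimes a})$ for a line bundle $L$ (see \cite[\S 6.3]{V}). The series $(1-x)^a-1$ with $a\geq 1$ span $xR[x]$. Moreover, if $H\in x^mR[[x]]$, then $\nu$ kills all polynomials of degree less than $m$, so the operation $D_n\nu$ vanishes on varieties of dimension less than $m$. Thus $D_n$ is the continuous linear extension of $(1-x)^a-1\mapsto\Psi_a$, as claimed.

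In terms of $H$, the first series of this operation is $G_n=(-1)^n\partial^{n-1}H$, where
\[
\partial^{n-1}H=\nu\big(E(x_1)\cdots E(x_n)\big)=\sum_{J\subset\{1,\ldots,n\}}(-1)^{n-|J|}H\Big(1-\prod_{j\in J}(1-x_j)\Big)
\]
is the iterated partial derivative of \cite[\S 2.1]{MV}.

\subsection{Operations over $\wZ$}

\begin{theorem}\label{A}
Let $n\geq 1$, and let $R=\wZ$ or $R=\Z/N\Z$. Then $\Ad'_n:xR[[x]]\to\Op^{n,n}_R$ is an isomorphism. The linear combinations of Adams operations are dense in $\Op^{n,n}_R$ for the $x$-adic topology.
\end{theorem}

\begin{proof}
Under Proposition \ref{dictionary} the map $\Ad'_n$ is $D_n$, which is bijective by Theorem \ref{profinite} and Proposition \ref{finite}. The Adams operations span the image of $xR[x]$.
\end{proof}

\begin{remark}
The local unit in the proof of Lemma \ref{unit} is $-(e_1+\cdots+e_{d-1})$, and any multiple of $d$ can be used in place of $d$. So over $\wZ$ the inverse of $\Ad'_n$ is
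\[
H(x)=-G_n(x,1,\ldots,1),
\]
with the following meaning: keep the terms of degree less than $d$ in each of $x_2,\ldots,x_n$, set these variables equal to $1$, and take the coefficientwise limit in $\wZ$ along $d=1!,2!,3!,\ldots$.
\end{remark}

\subsection{Operations over $\Z$}

\begin{theorem}\label{B}
Let $m\geq n\geq 1$. Extension of scalars $\Op^{n,m}\to\Op^{n,m}_{\wZ}$ is injective, and there is an exact sequence
\[
0\to\Op^{n,m}_{cl}\to\Op^{n,m}\xrightarrow{\rho}(\wZ/\Z)^{n-1}\to 0,
\]
where
\[
\Op^{n,m}_{cl}=x\Z[[x]]\cap\Big(\sum_{0<r<n}\Q\cdot\lg_r(x)+x^m\Q[[x]]\Big).
\]
For $m=n$ the first map is $\Ad'_n:x\Z[[x]]\to\Op^{n,n}$.
\end{theorem}

\begin{proof}
Extension of scalars is the inclusion $\cM^{n,m}(\Z)\subset\cM^{n,m}(\wZ)$. The rest is Theorem \ref{integral}, because the series corresponding to $\nu$ is $\sum_{r\geq 1}\nu(s^r)\lg_r(x)$ and $\lg_r(x)$ has order $r$.
\end{proof}

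\subsection{Torsion-free coefficients}
Let $R$ be torsion free and $K=R\otimes\Q$. For $n\geq 1$ let $\cQ^{n,m}_R$ be the module of all $H\in xK[[x]]$ such that $\partial^{n-1}H$ has coefficients in $R$ and no terms of degree less than $m$.

\begin{theorem}
The rule $G_n=(-1)^n\partial^{n-1}H$ gives an isomorphism
\[
\cQ^{n,m}_R\Big/\sum_{0<r<n}K\cdot\lg_r(x)\ \simeq\ \Op^{n,m}_R.
\]
\end{theorem}

\begin{proof}
The module $\cQ^{n,m}_R$ is the preimage of $\cM^{n,m}(R)$ under $D_n:xK[[x]]\to\cM^n(K)$. By Proposition \ref{rational} this map is onto, and its kernel is spanned by the $\lg_r(x)$ with $0<r<n$.
\end{proof}

\begin{remark}\label{negative}
For $n\leq 0$ and any $R$, the data in Theorem \ref{vishik} consist of an arbitrary $G_0\in\CK^m_R(k)$ and a sequence $(G_l)_{l\geq 1}$ as in the case $n=1$. As $D_1$ is bijective, the series $H=(G_0-G_1)|_{t=1}$ identifies $\Op^{n,m}_R$ with $x^{\max(0,m)}R[[x]]$.
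\end{remark}

\section{Stable operations}\label{stable}

In this section $R=\wZ$. Let $\eps=c_1(\mathcal O(1))\in\CK^1(\PP^1)$. The \emph{desuspension} of $G\in\Op^{n+1,n+1}_{\wZ}$ is the operation $\Sigma^{-1}G\in\Op^{n,n}_{\wZ}$ determined by
\[
G(\alpha\cdot\eps)=(\Sigma^{-1}G)(\alpha)\cdot\eps\quad\text{on }X\times\PP^1,\qquad\alpha\in\CK^n_{\wZ}(X).
\]
As in \cite[\S 6.1]{MV}, a homogeneous \emph{stable} operation of degree $0$ is a sequence $G^{(n)}\in\Op^{n,n}_{\wZ}$, $n\geq 0$, with $G^{(n)}=\Sigma^{-1}G^{(n+1)}$. These form a module $\Op^{st}_{\wZ}$. Its topology is given by the submodules $W_m$ of sequences in which every $G^{(n)}$ vanishes on varieties of dimension less than $n+m$.

\subsection{Stable multiplicative operations}
An operation on $\CK^*_{\wZ}$ is \emph{multiplicative} if it is a ring homomorphism, not necessarily graded. We use \cite[Theorem 6.9]{V}: the multiplicative operations from a free theory to an oriented theory correspond bijectively to the morphisms of their formal group laws. In our case such a morphism is a ring endomorphism $\varphi$ of $\wZ[t]$ together with a series $\gamma\in x\wZ[t][[x]]$ satisfying
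\begin{equation}\label{fgl}
\gamma(y+z-tyz)=\gamma(y)+\gamma(z)-\varphi(t)\gamma(y)\gamma(z).
\end{equation}
The operation acts by $\varphi$ on coefficients and sends $c_1(L)$ to $\gamma(c_1(L))$. It is \emph{stable} if it commutes with multiplication by $\eps$, which means that $\gamma\equiv x$ modulo $x^2$. Note that $\varphi$ is $\wZ$-linear, since $\wZ=\Z+N\wZ$ for all $N$ and $\bigcap_NN\wZ[t]=0$.

Integer-valued polynomials map $\wZ$ to itself, so $(1-x)^c\in\wZ[[x]]$ for $c\in\wZ$.

\begin{proposition}\label{mult}
The stable multiplicative operations on $\CK^*_{\wZ}$ are the operations $\Psi^c_1$, $c\in\wZ^\times$, given by
\[
\varphi(t)=ct,\qquad\gamma(x)=\frac{1-(1-tx)^c}{ct}.
\]
\end{proposition}

\begin{proof}
These pairs satisfy \eqref{fgl}. Conversely, let $q=\varphi(t)$ and $\gamma=\sum\gamma_jx^j$ with $\gamma_1=1$. Differentiating \eqref{fgl} in $z$ at $z=0$ gives $(1-ty)\gamma'(y)=1-q\gamma(y)$, whence (compare \cite[\S 5.1]{MV})
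\[
j!\,\gamma_j=\prod_{i=1}^{j-1}(it-q).
\]
In particular, $q$ determines $\gamma$. Let $c$ be the coefficient of $t$ in $q$, and fix a prime $p$. Let $v$ denote the least $p$-adic valuation of the coefficients of a polynomial; it is additive on products by Gauss's lemma. Suppose that $r=v(q-ct)$ is finite. Then $v(it-q)=\min(r,v(i-c))$. For $j=p^{r+1}$ the valuation of the product is therefore at most $j/p+\cdots+j/p^r=v(j!)-1$, a contradiction. As $p$ is arbitrary, $q=ct$. Taking $j=p$, we find that $p$ divides $\prod_{i=1}^{p-1}(i-c)$, so $c$ is a unit at $p$.
\end{proof}

The operation $\Psi^c_1$ sends $t^{l-n}x_1\cdots x_l$ to $(ct)^{l-n}\prod_i\gamma(x_i)$. This element has degree $n$ and equals $c^{-n}\prod_i(1-(1-x_i)^c)$ at $t=1$. By Theorem \ref{vishik}, $\Psi^c_1$ preserves the grading. So it defines an element of $\Op^{st}_{\wZ}$, whose component of degree $n\geq 1$ corresponds to the form $f\mapsto c^{-n}f(c)$.

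\subsection{Stable additive operations}
Let $G\in\Op^{st}_{\wZ}$. For $n\geq 1$ let $\nu^{(n)}\in\Hom(I,\wZ)$ be the form corresponding to $G^{(n)}$ by Theorem \ref{A}. Restricting the last factor of $(\PP^\infty)^{n+1}$ to $\PP^1$, we see that the series $G^{(n)}_n$ is the coefficient of $x_{n+1}$ in $G^{(n+1)}_{n+1}$. Since $-E(x)\equiv sx$ modulo $x^2$, this means that
\[
\nu^{(n)}(f)=\nu^{(n+1)}(sf),\qquad f\in I.
\]
Consequently, the elements
\[
\lambda_j(G)=\nu^{(n)}(s^{n+j})\in\wZ,\qquad j\geq 0,
\]
do not depend on $n\geq 1$. For example, $\lambda_j(\Psi^c_1)=c^j$.

If $\lambda_j(G)=0$ for all $j<m$, then $G\in W_m$. Indeed, for $n\geq 1$ we have $G^{(n)}\in\cM^{n,n+m}(\wZ)$ by \eqref{order}, and the case $n=0$ follows by desuspension.

\begin{theorem}\label{C}
For every $G\in\Op^{st}_{\wZ}$ and every $m\geq 1$ there are $b_1,\ldots,b_m\in\wZ$ and $c_1,\ldots,c_m\in\wZ^\times$ such that $G-\sum_ib_i\Psi^{c_i}_1\in W_m$. Hence the stable multiplicative operations topologically generate $\Op^{st}_{\wZ}$.
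\end{theorem}

\begin{proof}
Put $\lambda=(\lambda_0(G),\ldots,\lambda_{m-1}(G))$ and $[c]=(1,c,\ldots,c^{m-1})$. It suffices to solve $\lambda=\sum_{i=1}^mb_i[c_i]$. Since $\wZ=\prod_p\Z_p$, we may do this for one prime at a time, so we project everything to $\Z_p$. Let $L\subset\Z_p^m$ be the submodule spanned by the $[c]$ with $c\in\Z_p^\times$. As $\dim L/pL\leq m$, Nakayama's lemma shows that $m$ of these vectors already span $L$. It remains to prove that $\lambda\in L$.

Here we argue as in \cite[\S 6.3]{MV}. Let $n\geq 1$. By \eqref{newton}, there are $\beta_a\in\Z_p$ such that $\nu^{(n)}(f)=\sum_{0<a<n+m}\beta_af(a)$ for all $f\in I$ of degree less than $n+m$. Taking $f=s^n,\ldots,s^{n+m-1}$, we get
\[
\lambda=\sum_{0<a<n+m}\beta_aa^n[a].
\]
The terms with $a$ prime to $p$ lie in $L$, and the others lie in $p^n\Z_p^m$. Therefore $\lambda\in\bigcap_n(L+p^n\Z_p^m)=L$.
\end{proof}

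\begin{remark}
The power series of $G^{(0)}$ from Remark \ref{negative} is
\[
\nu^{(1)}\big(s(1-x)^s\big)=\sum_{j\geq 0}\lambda_j(G)\lg_j(x).
\]
So the proof also shows that this series is congruent to $\sum_ib_i(1-x)^{c_i}$ modulo $x^m$. This is the $x$-adic form of the density statement in \cite{MV}.
\end{remark}

\end{document}
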